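\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\val}{\mathfrak{v}_T}
\newcommand{\tS}{\tilde{S}}
\newcommand{\hot}{\mathrm{h.o.t.}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Clos}{Clos}

\begin{document}

\title[Roots of Seidel elements]{Roots of Seidel elements\\ and quantum cohomology of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

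\begin{abstract}
We give a short proof of the Tseng--Wang presentation of the quantum cohomology ring of a compact symplectic toric orbifold. The leading terms of the Seidel elements are found without counting curves, by extracting roots in finite quotients of the orbifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Tseng and Wang \cite{TW2} which presents the quantum cohomology ring of a compact symplectic toric orbifold $(\X,\omega)$ in terms of Seidel elements. The idea is the following. A vector $v$ in the lattice $\bN$ of the torus generates a Hamiltonian loop, and the Seidel representation \cite{Se,TW1} assigns to it an invertible element $S_v\in QH^*_{orb}(\X)$, with
$$S_v*S_w=S_{v+w}.$$
To turn these relations into a presentation one must know the leading term of $S_v$, and this is where the work lies. We find it by taking roots. Enlarging $\bN$ to $\frac1m\bN$ replaces $\X$ by its quotient by a finite subgroup of the torus. The quantum cohomology of the quotient contains that of $\X$, and there
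$$S_v=(S_{v/m})^m.$$
When $m$ is large, degree considerations leave only one possible leading term for $S_{v/m}$, up to a nonzero rational factor. The coefficient we are looking for is therefore a nonzero rational number which is an $m$-th power for all large $m$. So it is $1$.

Here is the precise statement. Let $\Sigma$ be the fan of $\X$. Let $y_1,\dots,y_N$ be the primitive vectors on its rays, $m_1,\dots,m_N$ the labels of the corresponding facets, and $b_i=m_iy_i$. Let $y_{N+1},\dots,y_M$ be the remaining indecomposable elements of the monoids $\sigma\cap\bN$, $\sigma\in\Sigma$. Write $\tS_v$ for $S_v$ rescaled as in Definition \ref{dfn:reduced}, and fix a basis $\theta_1,\dots,\theta_n$ of the dual lattice $\bM$.

\begin{thm}[See Theorem \ref{thm:QH}]
The assignment $X_k\mapsto\tS_{y_k}$ induces an isomorphism of graded rings
$$\frac{\Lambda[X_1,\dots,X_M]}{\Clos_{\val}\big(\langle\fP_1,\dots,\fP_n\rangle+SR_\omega+\mathcal J(\Sigma)\big)}\simeq QH^*_{orb}(\X,\Lambda).$$
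Here
\begin{enumerate}
\item $\Lambda$ is the Novikov ring, and $\Clos_{\val}$ is closure for its $T$-adic valuation (Definition \ref{dfn:Novikov});
\item $\fP_\xi$ is a polynomial which differs from $\sum_{i=1}^N\langle\theta_\xi,b_i\rangle X_i^{m_i}$ by terms of positive valuation;
\item $SR_\omega$ and $\mathcal J(\Sigma)$ are the quantum Stanley--Reisner ideal (Definition \ref{dfn:QSR}) and the cone ideal (Section \ref{sec:CR}).
\end{enumerate}
\end{thm}

There are several earlier approaches to this ring. For toric manifolds, the use of the Seidel representation is due to McDuff and Tolman \cite{MT}; see also \cite[Section 2.10]{FOOO}, and \cite{I,Sm} for proofs by shift operators and by Lagrangian Floer theory. For toric orbifolds, Gonz\'alez and Woodward \cite{GW} obtain a presentation from the quantum Kirwan map, and Coates, Corti, Iritani and Tseng \cite{CCIT} obtain one from their mirror theorem. The closest work is \cite{TW2}. There the leading term of $S_{y_k}$ is computed directly: one builds a groupoid atlas of the associated bundle over $S^2$, determines the orbifold lifts of the sections of least area, proves that they are Fredholm regular, and integrates over their moduli space. The root argument, which we have not seen elsewhere, replaces all of these steps. We also obtain each $\fP_\xi$ by solving one finite linear system, in place of an infinite sequence of corrections. The final determination of the kernel follows the idea of \cite[Lemma 5.1]{MT}.

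Besides standard facts on toric varieties and on orbifold Gromov--Witten invariants, we rely on the two results which \cite{TW2} also takes as its starting point. These are the Borisov--Chen--Smith description of Chen--Ruan cohomology (Theorem \ref{thm:BCS}) and the existence of the Seidel representation (Theorem \ref{thm:Seidel}). No result of \cite{TW2} is used.

Section \ref{sec:prelim} collects the toric geometry we need. In Section \ref{sec:seidel} we recall the Seidel representation, compare it with that of a finite quotient, and determine the leading terms. The presentation is deduced in Section \ref{sec:QH}.

Throughout, $\X$ is a compact symplectic toric orbifold of dimension $2n$ with trivial generic stabilizer. Nothing is assumed about $c_1(T\X)$, and $[\omega]$ need not be rational. Chen--Ruan cohomology has rational coefficients.

\section{Preliminaries on Toric Orbifolds}\label{sec:prelim}

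\subsection{Labelled Polytopes and Stacky Fans}
By \cite{LT}, $\X$ is determined by its labelled moment polytope
$$\Delta=\{p\in\bM_\RR\mid\langle p,b_i\rangle\le\lambda_i,\ i=1,\dots,N\}.$$
We normalize the moment map $\Phi$ to have mean zero, and put $\lambda=(\lambda_1,\dots,\lambda_N)$. The lattice $\bN$, the normal fan $\Sigma$ of $\Delta$ and the vectors $b_i$ form a stacky fan \cite{BCS}. We have $\X=[Z/G]$, where the open set $Z\subset\CC^N$ depends only on $\Sigma$, and $G$ is the kernel of the map $(\CC^*)^N\to\bN\otimes\CC^*$ given by the $b_i$. The coordinate hyperplanes define divisors $D_i$, and
$$[\omega]=\sum\lambda_iD_i,\qquad c_1(T\X)=\sum D_i.$$

Every $v\in\bN_\RR$ is uniquely a sum $\sum r_i(v)b_i$ in which $r_i(v)\ge0$ and the $b_i$ that occur lie in one cone. Put $r(v)=(r_1(v),\dots,r_N(v))$ and
$$\age(v)=\sum_i r_i(v),\qquad h(v)=\lambda\cdot r(v)=\max_{p\in\Delta}\langle p,v\rangle .$$
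These functions are linear on each cone. The maximum is attained at a vertex $p$ exactly when $v$ lies in the cone of $p$. Evaluating at a vertex where $\sum v_j$ is maximal, we get
\begin{equation}\label{convex}
\sum h(v_j)>h\Big(\sum v_j\Big)\quad\text{unless the $v_j$ lie in a common cone.}
\end{equation}

Let $\mathcal C\subset\RR^N$ be the cone spanned by the vectors $(D_i\cdot C)_i$, where $C$ is a torus-invariant curve in $\X$. There are finitely many such curves and each has positive area. Hence there is a constant $K>0$ with
\begin{equation}\label{mori}
\|e\|\le K\,\lambda\cdot e\qquad\text{for all }e\in\mathcal C.
\end{equation}

\subsection{Chen--Ruan Cohomology}\label{sec:CR}
The sectors $\X_{(b)}$ of the inertia orbifold are indexed by
$$\Bx=\{b\in\bN\mid r_i(b)<1\text{ for all }i\}.$$
The sector $b$ corresponds to the element $(e^{2\pi\sqrt{-1}\,r_i(b)})_i$ of $G$, so $\mathcal O(D_i)$ has age $r_i(b)$ on it. Let $\mathbf 1_b$ be its unit class. For $w\in\bN$ define
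$$\phi_w=\mathbf 1_b\prod_iD_i^{\lfloor r_i(w)\rfloor},\qquad\text{where } b=w-\sum_i\lfloor r_i(w)\rfloor b_i .$$
This class has Chen--Ruan degree $2\age(w)$, and $r(b)\equiv r(w)$ modulo $\ZZ^N$.

Let $\QQ[\bN]^\Sigma$ be the algebra with basis $\{\chi^w\}_{w\in\bN}$ in which $\chi^v\chi^w$ is $\chi^{v+w}$ if $v,w$ lie in a common cone, and $0$ otherwise.

\begin{thm}[{\cite[Theorem 1.1]{BCS}; for this form see \cite[Section 2.3]{CCIT}}]\label{thm:BCS}
The map $\chi^w\mapsto\phi_w$ is a surjective ring homomorphism $\QQ[\bN]^\Sigma\to H^*_{CR}(\X)$. Its kernel is generated by the elements $\sum_i\langle\theta_\xi,b_i\rangle\chi^{b_i}$, $\xi=1,\dots,n$.
\end{thm}

Let $\mathcal{GP}$ be the set of {\em generalized primitive collections}, that is, of minimal subsets $I\subset\{1,\dots,M\}$ such that $\{y_k\}_{k\in I}$ lies in no cone. The {\em cone ideal} $\mathcal J(\Sigma)$ is generated by the binomials $\prod X_k^{s_k}-\prod X_k^{t_k}$ for which $\sum s_ky_k=\sum t_ky_k$ and all the $y_k$ that occur lie in one cone. Put $\deg X_k=2\age(y_k)$ and
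$$\fP^{(0)}_\xi=\sum_{i=1}^N\langle\theta_\xi,b_i\rangle X_i^{m_i}.$$

\begin{lem}\label{lem:classical}
The homomorphism $\psi:\QQ[X_1,\dots,X_M]\to H^*_{CR}(\X)$, $X_k\mapsto\phi_{y_k}$, is surjective. Its kernel is generated by the $\fP^{(0)}_\xi$, the monomials $\prod_{k\in I}X_k$ with $I\in\mathcal{GP}$, and $\mathcal J(\Sigma)$.
\end{lem}

\begin{proof}
Vectors in a common cone lie in the smallest cone containing their sum. Hence, under $X_k\mapsto\chi^{y_k}$, a monomial $\prod X_k^{t_k}$ goes to $\chi^{\sum t_ky_k}$ if the $y_k$ that occur lie in a common cone, and to $0$ otherwise. The monomials of the second kind are the multiples of those indexed by $\mathcal{GP}$. Two monomials of the first kind with the same image $\chi^w$ involve only vectors in the smallest cone containing $w$, so they agree modulo $\mathcal J(\Sigma)$. Every $\chi^w$ occurs, because $\sigma\cap\bN$ is generated by its indecomposable elements. This gives a presentation of $\QQ[\bN]^\Sigma$, and Theorem \ref{thm:BCS} applies.
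\end{proof}

\subsection{Hamiltonian Loops and Orbifiber Bundles}\label{sec:bundle}
For $v\in\bN$, the function $H_v=\langle\Phi,v\rangle$ generates a circle action. Clutching along this loop gives the bundle $\E_v=(S^3\times\X)/S^1$ over $S^2$. Its coupling class $\mathbf u_v$ is induced by $\omega-d(H_v\eta)$, where $\eta$ is a connection form on $S^3\to S^2$ of total curvature $1$. Thus $\mathbf u_v$ restricts to $[\omega]$ on the fiber, and takes the value $-H_v(x)$ on the constant section through a fixed point $x$. These two properties determine $\mathbf u_v$ and fix our sign convention.

As in \cite{GI,Y}, we regard $\E_v=((\CC^2\setminus0)\times\X)/\CC^*$ as a toric orbifold, and we always use this complex structure. Its stacky fan has lattice $\bN\oplus\ZZ$ and vectors
$$(b_1,0),\ \dots,\ (b_N,0),\ (v,1),\ (0,-1).$$
A cone is spanned by a cone of $\Sigma$ and at most one of the last two vectors. In particular the sectors of $\E_v$ are again indexed by $\Bx$. The last two toric divisors are fibers, and we still write $D_1,\dots,D_N$ for the others.

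A {\em section class} is a class $A\in H_2(|\E_v|,\ZZ)$ of degree one over $S^2$. Its {\em degree vector} is $d=(D_i\cdot A)_i\in\QQ^N$. We have
\begin{equation}\label{degrees}
\sum d_ib_i=-v,\qquad c_1^{vert}(A)=\sum d_i,\qquad \mathbf u_v(A)=\lambda\cdot d .
\end{equation}
The first identity expresses the linear relations among toric divisors, and the second holds because $c_1(T\E_v)$ is the sum of all toric divisors. For the third, let $p$ be a vertex of $\Delta$ and $d^p$ the degree vector of the constant section through the corresponding fixed point. This section misses $D_i$ unless $b_i$ is in the cone of $p$. So $d^p$ consists of the coordinates of $-v$ in the basis formed by these $b_i$, together with zeros. Therefore $\lambda\cdot d^p=-\langle p,v\rangle$, and $\sum\lambda_iD_i$ has the two properties that determine $\mathbf u_v$.

\begin{lem}\label{lem:effective}
The degree vector of a stable map to $\E_v$ in a section class lies within distance $K'\|v\|$ of $\mathcal C$, where $K'$ depends only on $\Sigma$ and the $b_i$.
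\end{lem}

\begin{proof}
On a complete toric variety, every effective curve is numerically a nonnegative combination of invariant curves \cite[Theorem 6.3.20]{CLS}. The invariant curves of $\E_v$ are the constant sections above and the invariant curves of two fibers. As the degree over $S^2$ is one, the degree vector is an element of $\mathcal C$ plus a convex combination of the $d^p$. Each $d^p$ is a linear function of $v$.
\end{proof}

\subsection{Finite Quotients}\label{sec:quotient}
Let $\bN'\supset\bN$ be a lattice in $\bN_\QQ$, and regard $\Gamma=\bN'/\bN$ as a finite subgroup of the torus. Then $\X'=[\X/\Gamma]$ is the symplectic toric orbifold with lattice $\bN'$ and with the same $\Delta$, $b_i$ and $\lambda_i$. We use primes for objects attached to $\X'$. The projection $\pi:\X\to\X'$ is a principal $\Gamma$-bundle, and $\pi^*D_i'=D_i$. Consequently
\begin{center}
{\em $r$, $\age$, $h$, $\mathcal C$, $K$ and $K'$ are the same for $\X'$ as for $\X$.}
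\end{center}
For $v\in\bN$ we also have $\E'_v=[\E_v/\Gamma]$.

Let $\Y$ be $\X$ or $\E_v$, and let $\Y'=[\Y/\Gamma]$. The isotropy element indexed by $b\in\Bx'$ acts on the fibers of $\pi:\Y\to\Y'$ through the class of $b$ in $\Gamma$. We call this class the {\em monodromy} of the sector. It vanishes exactly when $b\in\Bx$, and then $\Y'_{(b)}=[\Y_{(b)}/\Gamma]$. Since $\Gamma$ lies in a connected group acting on $\Y_{(b)}$, the map $\pi^*$ identifies the rational cohomology of these two sectors. The inverses give an injection
$$j:H^*_{CR}(\Y)\to H^*_{CR}(\Y'),$$
and we let $\pi^*$ be zero on the sectors with nonzero monodromy. Both $j$ and $\pi^*$ commute with the Gysin map $\iota_*$ of the inclusion of a fiber in the bundle. For $\Y=\X$ we have
\begin{equation}\label{pairing}
j(\phi_w)=\phi'_w\quad(w\in\bN),\qquad (j\alpha,\beta)_{\X'}=\frac1{|\Gamma|}(\alpha,\pi^*\beta)_{\X},
\end{equation}
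where $(\ ,\ )$ is the orbifold Poincar\'e pairing.

\section{Seidel Elements}\label{sec:seidel}

\subsection{Review of the Seidel Representation}

\begin{defn}\label{dfn:Novikov}
Let $\Lambda^{univ}$ be the field of series $\sum_{k\in\RR}a_kT^k$ with $a_k\in\QQ$ which have finitely many terms below any given exponent. Fix a positive integer $a$ such that $c_1(T\X)$ maps $H_2(|\X|,\ZZ)$ into $\frac1a\ZZ$. The {\em Novikov ring} is $\Lambda=\Lambda^{univ}[q^{\pm1/a}]$, with $\deg T=0$ and $\deg q=2$. For an element $x$ of $W\otimes\Lambda$, with $W$ a rational vector space, $\val(x)$ is the least exponent of $T$ in $x$, and $\val(0)=\infty$. We write $\hot$ for an element with $\val>0$.
\end{defn}

In this section we allow all rational powers of $q$, and we drop the coefficient ring from the notation. The genus zero orbifold Gromov--Witten invariants \cite{CR} are rational numbers. They define the product on $QH^*_{orb}(\X)$ by
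$$(\alpha_1*\alpha_2,\beta)_\X=\sum_A\langle\alpha_1,\alpha_2,\beta\rangle^\X_{0,3,A}\,q^{c_1(A)}T^{\omega(A)}.$$
For $\alpha_1,\alpha_2\in H^*_{CR}(\X)$ this is the Chen--Ruan product plus $\hot$ In particular $\val(x*y)\ge\val(x)+\val(y)$.

By (\ref{degrees}), the Seidel element \cite{TW1} of the loop generated by $H_v$ is
$$S_v=\sum_d\alpha_{v,d}\,q^{\sum d_i}\,T^{\lambda\cdot d},$$
where $\alpha_{v,d}\in H^*_{CR}(\X)$ is defined by
$$(\alpha_{v,d},\beta)_\X=\langle\iota_*\beta\rangle^{\E_v}_{0,1,d}\qquad\text{for all }\beta\in H^*_{CR}(\X).$$
The invariant on the right is summed over the section classes with degree vector $d$. The main theorem of \cite{TW1} says that, for every compact symplectic orbifold, Seidel elements define a homomorphism from $\pi_1(Ham)$ to the units of the quantum cohomology ring. The loops generated by $H_v$ and $H_w$ compose to the loop generated by $H_{v+w}$, so it has the following special case.

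\begin{thm}[\cite{TW1}]\label{thm:Seidel}
For every compact symplectic toric orbifold, $S_0=1$ and $S_v*S_w=S_{v+w}$ for all $v,w\in\bN$.
\end{thm}

\begin{defn}\label{dfn:reduced}
The {\em reduced Seidel element} of $v$ is $\tS_v=q^{\age(v)}T^{h(v)}S_v$.
\end{defn}

The constant section at a vertex whose cone contains $v$ has degree vector $-r(v)$, and any two section classes differ by a class in the fiber. Hence $\tS_v$ has coefficients in $\Lambda$.

\subsection{Seidel Elements of Finite Quotients}
The next lemma is the familiar fact that genus zero curves lift to coverings. We keep the notation of Section \ref{sec:quotient}.

\begin{lem}\label{lem:cover}
The injection $j:QH^*_{orb}(\X)\to QH^*_{orb}(\X')$ is a ring homomorphism, and $j(S_v)=S'_v$ for $v\in\bN$.
\end{lem}

\begin{proof}
By (\ref{pairing}) and the definitions, it suffices to show that
\begin{equation}\label{cover}
\langle j\alpha_1,\dots,j\alpha_{k-1},\beta\rangle^{\Y'}_{0,k,d}=\frac1{|\Gamma|}\langle\alpha_1,\dots,\alpha_{k-1},\pi^*\beta\rangle^{\Y}_{0,k,d}
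\end{equation}
for $\Y=\X$, $k=3$, and for section classes in $\Y=\E_v$, $k=1$. On both sides $d$ records the intersection numbers with the $D_i$.

Let $f:C\to\Y'$ be a genus zero stable map with zero monodromy at the first $k-1$ marked points. Consider the $\Gamma$-bundle $f^*\Y$ over $C$. On each component of $C$ its monodromies at the special points add up to zero. At a node, the monodromies on the two branches are opposite. Working along the dual tree from the leaves towards the last marked point, we see that all the monodromies vanish. In particular both sides of (\ref{cover}) are zero if $\beta$ lies on a sector with nonzero monodromy. Moreover the bundle descends to the underlying nodal curve, which is simply connected. So the bundle is trivial, and $\Gamma$ permutes the lifts of $f$ to $\Y$ simply transitively.

Conversely, composing with $\pi$ preserves stability and representability. Thus the moduli space of stable maps to $\Y$ is a principal $\Gamma$-bundle over the moduli space of stable maps to $\Y'$ with zero monodromies. A map and its lift have the same domain. Since $\pi$ is a local isomorphism, they also have the same deformations and the same Cauchy--Riemann operator. So the Kuranishi structure and the virtual cycle downstairs pull back to those upstairs, and integrals are multiplied by $|\Gamma|$.
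\end{proof}

\subsection{The Leading Term}
The dimension formula and the ages of the $\mathcal O(D_i)$ restrict the coefficients of $S_v$ as follows.

\begin{lem}\label{lem:integral}
The class $\alpha_{v,d}$ is a rational linear combination of classes $\phi_w$ for which $d+r(w)$ is an integer vector whose entries add up to zero. In particular $S_v$ has degree $0$, and $\tS_v$ has degree $2\age(v)$.
\end{lem}

\begin{proof}
The moduli space of one-pointed maps to $\E_v$ with degree vector $d$ and marked point in the sector $b$ has virtual dimension $2(n+1+\sum d_i-\age(b))$. So only classes $\beta$ of Chen--Ruan degree $2n+2\sum d_i$ contribute, and $\alpha_{v,d}$ has degree $-2\sum d_i$. By Theorem \ref{thm:BCS}, its component on a sector $b$ is a combination of classes $\phi_w$ with $\age(w)=-\sum d_i$ and $r(w)\equiv r(b)$ modulo $\ZZ^N$.

Suppose that this component is nonzero. Then there is a stable map with degree vector $d$ whose only marked point lies in the sector inverse to $b$. There $\mathcal O(D_i)$ has age $-r_i(b)$ modulo $\ZZ$. The degree of a line bundle on an orbicurve is congruent modulo $\ZZ$ to the sum of its ages at the marked points \cite[Section 7.2]{AGV}, the contributions of the two branches at a node cancelling. Hence $d_i+r_i(b)\in\ZZ$.
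\end{proof}

\begin{thm}\label{thm:leading}
For every $v\in\bN$ we have $\tS_v=\phi_v+\hot$
\end{thm}

\begin{proof}
Let $\X'$ be the quotient with lattice $\bN'=\frac1m\bN$, and put $u=v/m\in\bN'$. By Section \ref{sec:quotient}, the constants implied in $O(1/m)$ below depend only on $\X$ and $v$.

\medskip\noindent
{\em Step 1: For all large $m$ there is $\gamma_m\in\QQ\setminus\{0\}$ with $\tS'_u=\gamma_m\phi'_u+\hot$}

By Lemma \ref{lem:effective}, every $d$ with $\alpha'_{u,d}\neq0$ or $\alpha'_{-u,d}\ne0$ has the form
$$d=e+O(1/m),\qquad e\in\mathcal C.$$
Since $\lambda\cdot e\ge0$, we get $\val(S'_{-u})\ge-O(1/m)$. As $S'_u*S'_{-u}=1$, the element $S'_u$ is nonzero and $\val(S'_u)\le O(1/m)$.

Now take any $d$ with $\alpha'_{u,d}\ne0$ and $\lambda\cdot d=\val(S'_u)$. Then $\lambda\cdot e\le O(1/m)$, so $d=O(1/m)$ by (\ref{mori}). For large $m$ we therefore have $d_i>-1$ for all $i$. Let $w\in\bN'$ be as in Lemma \ref{lem:integral}. The integers $d_i+r_i(w)$ exceed $-1$ and add up to zero, so they all vanish. By (\ref{degrees}),
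$$w=\sum r_i(w)b_i=-\sum d_ib_i=u .$$
Thus $d=-r(u)$, and $\alpha'_{u,d}=\gamma_m\phi'_u$ with $\gamma_m$ rational and nonzero. The lowest order term of $S'_u$ is therefore $\gamma_m\phi'_u\,q^{-\age(u)}T^{-h(u)}$.

\medskip\noindent
{\em Step 2: For all large $m$ we have $\tS_v=\gamma_m^m\phi_v+\hot$}

We have $(\phi'_u)^m=\phi'_v$ in $H^*_{CR}(\X')$ by Theorem \ref{thm:BCS}. Lemma \ref{lem:cover} and Theorem \ref{thm:Seidel} now give
$$j(\tS_v)=\tS'_v=(\tS'_u)^m=\gamma_m^m\,j(\phi_v)+\hot,$$
and $j$ preserves $\val$.

\medskip\noindent
{\em Step 3: Conclusion.}

If $\phi_v=0$, Step 2 is already the assertion. Otherwise Step 2 shows that $\gamma=\gamma_m^m$ does not depend on $m$. The exponent of any prime in the nonzero rational number $\gamma$ is divisible by all large $m$, so $\gamma=\pm1$. Taking $m$ even gives $\gamma=1$.
\end{proof}

\section{Quantum Cohomology of Toric Orbifolds}\label{sec:QH}

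\subsection{Main Result}
For $I\in\mathcal{GP}$ put $y_I=\sum_{k\in I}y_k$. Write $y_I=\sum_l t_{Il}\,y_l$, where the $t_{Il}$ are nonnegative integers and the $y_l$ lie in the smallest cone containing $y_I$. Set
$$C_I=\sum_{k\in I}\age(y_k)-\age(y_I),\qquad\Omega_I=\sum_{k\in I}h(y_k)-h(y_I).$$
By (\ref{convex}) we have $\Omega_I>0$. Since $\age$ and $h$ are linear on cones, Theorem \ref{thm:Seidel} gives
\begin{align}
\tS_v*\tS_w&=\tS_{v+w}\qquad\text{if $v,w$ lie in a common cone},\label{rel1}\\
\prod_{k\in I}\tS_{y_k}&=q^{C_I}T^{\Omega_I}\prod_l\tS_{y_l}^{\,t_{Il}}.\label{rel2}
\end{align}
The two products in (\ref{rel2}) are nonzero and have coefficients in $\Lambda$, so $q^{C_I}\in\Lambda$.

\begin{defn}\label{dfn:QSR}
The {\em quantum Stanley--Reisner ideal} $SR_\omega\subset\Lambda[X_1,\dots,X_M]$ is generated by
$$\prod_{k\in I}X_k-q^{C_I}T^{\Omega_I}\prod_lX_l^{t_{Il}},\qquad I\in\mathcal{GP}.$$
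Modulo $\mathcal J(\Sigma)$ it does not depend on the choice of the $t_{Il}$.
\end{defn}

\begin{thm}\label{thm:QH}
There are polynomials $\fP_1,\dots,\fP_n\in\Lambda[X_1,\dots,X_M]$, homogeneous of degree $2$, with the following properties.
\begin{enumerate}
\item $\fP_\xi(\tS_{y_1},\dots,\tS_{y_M})=0$.
\item $\fP_\xi=\fP^{(0)}_\xi+\hot$
\item The assignment $X_k\mapsto\tS_{y_k}$ induces an isomorphism of graded $\Lambda$-algebras
$$\frac{\Lambda[X_1,\dots,X_M]}{\Clos_{\val}\big(\langle\fP_1,\dots,\fP_n\rangle+SR_\omega+\mathcal J(\Sigma)\big)}\longrightarrow QH^*_{orb}(\X,\Lambda).$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi:\Lambda[X_1,\dots,X_M]\to QH^*_{orb}(\X,\Lambda)$ be the homomorphism with $\Psi(X_k)=\tS_{y_k}$. It is graded by Lemma \ref{lem:integral}. By Theorem \ref{thm:leading}, it does not decrease $\val$, and
\begin{equation}\label{reduction}
\Psi(f)=\psi(f)+\hot\qquad\text{for }f\in\QQ[X_1,\dots,X_M].
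\end{equation}
Put $\Lambda_0=\{x\in\Lambda\mid\val(x)\ge0\}$ and $R=\Lambda_0[X_1,\dots,X_M]$. Using Lemma \ref{lem:classical}, choose monomials $\mu_1,\dots,\mu_s$ whose images under $\psi$ form a basis of $H^*_{CR}(\X)$. Let $V\subset R$ be their $\Lambda_0$-span.

We begin with surjectivity. Consider the matrix expressing the $\Psi(\mu_l)$ in the basis $\psi(\mu_k)$. Its $(k,l)$ entry has degree $\deg\mu_l-\deg\mu_k$, so its determinant has degree zero and lies in $\Lambda^{univ}$. By (\ref{reduction}) the determinant is $1+\hot$, hence a unit of $\Lambda_0$. Therefore
\begin{equation}\label{basis}
\Psi:V\to H^*_{CR}(\X)\otimes\Lambda_0\quad\text{is an isomorphism of graded $\Lambda_0$-modules.}
\end{equation}
In particular $\Psi$ is surjective, and it preserves $\val$ on $V$.

Next we define $\fP_\xi$. Since $\psi(\fP^{(0)}_\xi)=0$, the element $\Psi(\fP^{(0)}_\xi)$ has positive valuation. By (\ref{basis}) it equals $\Psi(g_\xi)$ for a unique $g_\xi\in V$, which has degree $2$ and positive valuation. Then $\fP_\xi=\fP^{(0)}_\xi-g_\xi$ satisfies (1) and (2).

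It remains to find the kernel. Let $\mathcal K=\langle\fP_1,\dots,\fP_n\rangle+SR_\omega+\mathcal J(\Sigma)$. By (1), (\ref{rel1}) and (\ref{rel2}) we have $\mathcal K\subset\ker\Psi$. As $\Psi$ is continuous, $\Clos_{\val}(\mathcal K)\subset\ker\Psi$.

For the converse, take a finite generating set of $\ker\psi$ from the list in Lemma \ref{lem:classical}. By (2) and the inequalities $\Omega_I>0$, there is $\epsilon>0$ such that each of these generators lies in $(\mathcal K\cap R)+T^\epsilon R$. Every polynomial over $\QQ$ is a combination of the $\mu_l$ modulo $\ker\psi$, so $R=V+(\mathcal K\cap R)+T^\epsilon R$. Substituting this equality into itself gives
$$R=V+(\mathcal K\cap R)+T^{k\epsilon}R\qquad\text{for all }k\ge1.$$
Let $f\in\ker\Psi$. After multiplying by a power of $T$ we may assume that $f\in R$. Write $f=g+\kappa+T^{k\epsilon}f'$ with $g\in V$, $\kappa\in\mathcal K$ and $f'\in R$. Then $\Psi(g)=-T^{k\epsilon}\Psi(f')$, so $\val(g)\ge k\epsilon$ by (\ref{basis}). Hence $\val(f-\kappa)\ge k\epsilon$. Since $k$ is arbitrary, $f\in\Clos_{\val}(\mathcal K)$.
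\end{proof}

\subsection{An Example}
Let $\Delta$ be an interval of length $\ell$ with arbitrary labels $m_1,m_2$, so that $y_1=-1$ and $y_2=1$. By (\ref{degrees}), a higher order term of $\tS_{b_i}$ has degree vector $d=-r(b_i)+t(\frac1{m_1},\frac1{m_2})$ with $t>0$. Let $w$ be as in Lemma \ref{lem:integral}. One entry of $r(w)$ is zero, so $t/m_1$ or $t/m_2$ is a positive integer. Then $\age(w)=1-t/m_1-t/m_2$ is negative, which is impossible. Hence $\tS_{y_i}^{\,m_i}=\tS_{b_i}=D_i$, the polynomial $\fP^{(0)}_1$ needs no correction, and
$$QH^*_{orb}(\X,\Lambda)\simeq\frac{\Lambda[X_1,X_2]}{\Clos_{\val}\big\langle m_2X_2^{m_2}-m_1X_1^{m_1},\ X_1X_2-q^{\frac1{m_1}+\frac1{m_2}}T^{\ell}\big\rangle}.$$
For coprime labels this is the known ring of a weighted projective line; compare \cite[Section 9]{AGV}.

\end{document}
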